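\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{An Embedding of Independent Random Geometric Graphs Below the Connectivity Threshold Based on Elastic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a random geometric graph on the torus of dimension $d\ge2$ is, with high probability, a spanning subgraph of an independent random geometric graph whose radius is larger by a factor $1+\varepsilon$, provided that the mean degree is at least $C(\log\log n)^4$. The previously known embedding requires mean degree $C(\log n)^{3/2}$ in the plane and $C\log n$ in higher dimensions. In proving this, we show that a nearly isometric deformation of the torus reduces the bottleneck distance between two independent samples to $C((\log\log n)^4/n)^{1/d}$. This bound is optimal up to the power of $\log\log n$.
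\end{abstract}

\section{Introduction}
Consider two independent samples $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$ of i.i.d.\ uniform points on the torus $\mathbb{R}^d/\mathbb{Z}^d$, where $d\ge2$. Fix a norm $\|\cdot\|$ on $\mathbb{R}^d$, and use the same symbol for the induced distance on the torus. The random geometric graph $G(X,r)$ has vertices $1,\dots,n$ and joins $i$ to $j$ if $\|X_i-X_j\|\le r$. Its mean degree is of order $nr^d$. We ask for which radii
\begin{equation}\label{eq:goal}
G(X,r)\ \text{ is isomorphic to a spanning subgraph of }\ G(Y,(1+\varepsilon)r)
\end{equation}
with high probability, i.e.\ with probability tending to $1$ as $n\to\infty$.

\cite{grk} discovered that such a containment is possible. They showed that it has no analogue for Erd\H{o}s--R\'enyi graphs, and they used the same argument to bound the threshold widths of monotone properties. Their embedding is the bottleneck matching: if $B_n=\min_\pi\max_i\|X_i-Y_{\pi(i)}\|$, then $G(X,r)$ embeds into $G(Y,r+2B_n)$. On the unit cube, $B_n$ has order $(\log n)^{3/4}n^{-1/2}$ for $d=2$ by \cite{ls}, and order $(\log n/n)^{1/d}$ for $d\ge3$ by \cite{sy}. The upper bounds carry over to the torus. Hence \eqref{eq:goal} holds if $nr^2\ge C(\log n)^{3/2}$ in the plane, and if $nr^d\ge C\log n$ in higher dimensions, with a large constant $C=C(\varepsilon)$.

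The graph becomes connected when $nr^d$ is of order $\log n$; see \cite{penrose}. At this radius and below it, the bottleneck bound cannot give \eqref{eq:goal} for small $\varepsilon$ in any dimension. Indeed, $Y$ leaves an empty ball with radius of order $(\log n/n)^{1/d}$, and $X$ has points near its centre. More generally, both samples contain holes and overfull regions, and these lie in unrelated places. To our knowledge, it has remained open whether \eqref{eq:goal} holds at the connectivity threshold, or for any smaller mean degree that tends to infinity.

Related questions have been studied for other structures. \cite{ddg} investigate the maximal overlap of two independent Erd\H{o}s--R\'enyi graphs, and \cite{dm} that of two random regular graphs. Closest in method are the multi-scale constructions of \cite{gacs}, \cite{bs} and \cite{bss}. The last two papers embed one i.i.d.\ sequence, or planar field, into another by an injection with a large Lipschitz constant. From these works we take the idea of moving each rare pattern onto a suitable partner, and of measuring its difficulty by the probability of finding one. In our problem the map has to be a bijection, and its Lipschitz constant has to be close to $1$.

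In this paper, we prove \eqref{eq:goal} whenever $nr^d\ge C(\log\log n)^4$. This settles the question at the connectivity threshold and far below it. The embedding comes from an elastic matching, in which the torus is slightly deformed before the points are matched. The deformation may carry a point over a long distance, but it carries the neighbours of that point along.

Section \ref{sec:technique} defines deformations and describes the construction. Section \ref{sec:main} states the main results and what remains open. Section \ref{sec:outline} outlines the proof and reduces it to three propositions. Complete proofs are given in Appendix \ref{app}.

\section{Elastic Matching and Deformation Technique}\label{sec:technique}
From now on, $|\cdot|$ denotes the maximum norm, and distances refer to it unless stated otherwise. For sets, $|\cdot|$ denotes cardinality or volume. A \emph{deformation} of a flat torus is a map $\Theta(u)=u+\theta(u)$, where $\theta$ is an $\mathbb{R}^d$-valued function on the torus with Lipschitz constant less than $1$. We call this constant the \emph{strain} $\st(\Theta)$. Deformations are homeomorphisms, and
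\[
1+\st(\Theta\circ\Theta')\le(1+\st(\Theta))(1+\st(\Theta')),\qquad \st(\Theta^{-1})\le\frac{\st(\Theta)}{1-\st(\Theta)}.
\]
A deformation of a rectangle is defined in the same way, with the requirement that $\theta=0$ on the boundary. Deformations with non-overlapping supports can be glued, and the strain of the result is the largest of their strains. Strain does not depend on the unit of length.

Fix $\varepsilon\in(0,1)$. The letters $c$ and $C$ denote positive constants depending only on $d$, and $n$ is large in terms of $d$ and $\varepsilon$. We set
\[
L=\log\log n,\qquad h=\lceil\log n\rceil,\qquad \delta=c_1\varepsilon/L,\qquad q=e^{-L^2}.
\]
We choose a power of two $\ell\in[h^2,2h^2)$, and a real number $m\in[C_1L^2/\delta^2,\,2^dC_1L^2/\delta^2)$ such that $n/m$ is a power of $2^d$. The constants $c_1$ (small) and $C_1$ (large) depend only on $d$. Thus $m$ is of order $L^4/\varepsilon^2$.

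We divide the torus into $n/m$ equal cubes, called \emph{cells}, and take their side as the unit of length. The cells are grouped into $K^d$ \emph{boxes} $Q_a$ of side $\ell$, indexed by the \emph{sites} $a\in(\mathbb{Z}/K\mathbb{Z})^d$. We put $M=\lfloor m\ell^d\rfloor$, and note that $\log\ell\le\log M\le CL$. The matching is built in four steps.
\begin{enumerate}
\item Deform each sample so that every box contains $M$ or $M+1$ independent uniform points.
\item Deform each box so as to remove all relative fluctuations of the cell counts up to size $\delta$. Call the box bad if larger fluctuations are present.
\item Deform the torus, preserving volume, so that every bad box of either sample lies on top of a box of the other sample which it fits.
\item Match the points at bounded distance.
\end{enumerate}

\section{Main Theoretical Results}\label{sec:main}
\subsection{Summary}
Theorem \ref{thm:graph} gives \eqref{eq:goal}, together with the reverse containment, by one bijection that works for all admissible radii. It follows from Theorem \ref{thm:match}, which bounds the bottleneck distance after a deformation. Proposition \ref{prop:lower} shows that this bound is sharp up to the iterated logarithm.

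\subsection{Technical Preliminaries}
For finite measures $\mu,\nu$ of equal mass, $W_\infty(\mu,\nu)$ is the least $t$ such that some coupling of $\mu$ and $\nu$ is supported on $\{|u-v|\le t\}$. We identify a finite point set with its counting measure. By Hall's theorem, the $W_\infty$-distance between two sets of equal size is their bottleneck matching distance. We write $\Psi(\mu)$ for the image of a measure, and say that $\Psi$ has Jacobian $J$ if $|\Psi(E)|=\int_EJ$ for all Borel sets $E$. We use the following published result.

\begin{lemma}[\cite{ry}]\label{lem:ry}
For $|t|\le1/2$ there is a bi-Lipschitz homeomorphism $F$ of $[0,1]^d$ which is the identity on the boundary, has Jacobian $1+t$ on $\{u_1<1/2\}$ and $1-t$ on $\{u_1>1/2\}$, and is such that $F-\mathrm{id}$ has Lipschitz constant at most $C|t|$.
\end{lemma}

\subsection{Results on Random Geometric Graphs}
\begin{theorem}\label{thm:graph}
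Let $d\ge2$ and $\varepsilon\in(0,1)$. There is a constant $C_*$, depending on $d$, $\varepsilon$ and the norm, such that with high probability there is a permutation $\pi$ with the following property. For all $r$ with $nr^d\ge C_*(\log\log n)^4$ and all $i,j$,
\[
\|Y_{\pi(i)}-Y_{\pi(j)}\|\le(1-\varepsilon)r\ \Longrightarrow\ \|X_i-X_j\|\le r\ \Longrightarrow\ \|Y_{\pi(i)}-Y_{\pi(j)}\|\le(1+\varepsilon)r .
\]
In particular, \eqref{eq:goal} holds simultaneously for all these radii.
\end{theorem}

\subsection{A Bound for the Bottleneck Distance}
\begin{theorem}\label{thm:match}
Let $d\ge2$ and $\varepsilon\in(0,1)$. With high probability there is a deformation $\Theta$ of the unit torus such that
\[
\st(\Theta)\le\varepsilon\qquad\text{and}\qquad W_\infty(\Theta(X),Y)\le C\left(\frac{(\log\log n)^4}{\varepsilon^2n}\right)^{1/d}.
\]
\end{theorem}

\subsection{The Condition on the Mean Degree}
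We do not know whether $(\log\log n)^4$ can be replaced by a constant depending on $\varepsilon$, and we do not treat domains with boundary. The factor $n^{-1/d}$ in Theorem \ref{thm:match} cannot be improved.

\begin{proposition}\label{prop:lower}
There is $\kappa=\kappa(d)>0$ such that, with high probability, every deformation $\Theta$ of the unit torus with $\st(\Theta)\le\kappa$ satisfies $W_\infty(\Theta(X),Y)>\kappa n^{-1/d}$.
\end{proposition}
\begin{proof}
We may assume that $\theta(0)\in[0,1)^d$. Evaluate $\theta$ on a grid of mesh $1/\lceil n^{1/d}\rceil$, and round its coordinates to multiples of $\kappa n^{-1/d}$. An increment between adjacent grid points then takes at most $C$ values, so there are at most $\kappa^{-d}C^n$ outcomes. Each outcome determines $\Theta$ up to $C\kappa n^{-1/d}$. Given $X$ and the outcome, a matching at distance $\kappa n^{-1/d}$ forces $Y$ into a fixed set of volume at most $(C\kappa)^d$. This has probability at most $(C\kappa)^{dn}$, and a union bound proves the claim for small $\kappa$.
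\end{proof}

\section{Outline of Proofs}\label{sec:outline}
\subsection{Outline for Theorem \ref{thm:graph}}
A deformation of small strain changes all distances by a factor close to $1$. The subsequent matching changes them by an additive error, which is a small fraction of $r$ under the assumption on the mean degree. So it suffices to prove Theorem \ref{thm:match}.

\subsection{Outline for Theorem \ref{thm:match}}
We return to the units of Section \ref{sec:technique}. The first step is a continuous version of the recursive splitting of \cite{akt}.

\begin{proposition}\label{prop:strat}
There are deterministic numbers $n_a\in\{M,M+1\}$ with sum $n$ such that $|\sum_{a\in R}(n_a-n/K^d)|\le1$ for every dyadic cube $R$ of sites, and such that the following holds. Let $X'$ consist of independent uniform samples $X'_a$ of size $n_a$ in the boxes $Q_a$. Then $X$ and $X'$ can be coupled so that, with high probability, $W_\infty(X,\Theta_X(X'))\le1$ for a deformation $\Theta_X$ of strain $o(1)$.
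\end{proposition}

For the second step, we identify all boxes with $Q=[0,\ell)^d$ by translation. A \emph{configuration} is a set $x$ of $M$ or $M+1$ points in $Q$. Let $N_z$ be its number of points in the cell $z$, and let $\bar x$ be the measure with density $N_z$ on $z$. The cell $z$ is a \emph{defect} if $|N_z-m|>\delta m$. We call $x$ \emph{bad} if it has a defect, and \emph{good} otherwise. The \emph{core} of $x$ is the largest connected set of non-defective cells, where cells are adjacent if they share a face.

Let $\tilde N_z$ be the point of $[(1-\delta)m,(1+\delta)m]$ closest to $N_z$, and let $T=\sum_z\tilde N_z$. Lemma \ref{lem:jac} below gives a deformation $\Psi_x$ of $Q$ with
\begin{equation}\label{eq:psi}
\text{Jacobian }\ \ell^d\tilde N_z/T\ \text{ on the cell } z,\qquad \st(\Psi_x)\le C\delta\log\ell\le\varepsilon/10 .
\end{equation}
If $x$ is good, then $\Psi_x(\bar x)$ is uniform on $Q$. If $x$ is bad with at most $h$ defects, we say that $x$ \emph{fits} a configuration $y$, and write $x\to y$, if
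\begin{equation}\label{eq:fit}
W_\infty\big(\Psi_x^{-1}(y),\ \bar x+(|y|-|x|)\lambda_z\big)\le6
\end{equation}
for some cell $z$ in the core of $x$. Here $\lambda_z$ is Lebesgue measure on $z$. If $x$ has more than $h$ defects, we declare that $x\to y$ for all $y$. Such configurations will not occur.

\begin{proposition}\label{prop:local}
There is a function $w$, which vanishes on good configurations and is at least $1$ on bad ones, such that a uniform sample $\xi$ of size $M$ or $M+1$ in $Q$ satisfies
\[
\PP(x\to\xi)\ge 1/w(x)\quad\text{for every bad }x,\qquad\text{and}\qquad \EE\,w(\xi)\le q .
\]
Moreover, $\xi$ has more than $h$ defects with probability at most $n^{-2}$.
\end{proposition}

Thus a bad box $x$ has to search about $w(x)$ boxes for a partner, and the searches occupy only a small fraction of the torus. The reason is that $\Psi_x$ dilates overfull cells and contracts underfull ones, which makes the partner much more likely than $x$ itself.

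In the third step, bad boxes that would obstruct each other's searches are merged into clusters. The clusters are moved onto partners, starting with the largest scale and alternating between the two samples. We identify the site $a$ with the centre of $Q_a$.

\begin{proposition}\label{prop:pin}
Let $Y'$ be an independent copy of $X'$. With high probability there are a volume-preserving deformation $\Phi$ with $\st(\Phi)\le1/M$ and a set of pairs of sites $(a,b)$, called pins, such that:
\begin{enumerate}
\item every pin satisfies $\Phi(a)=b$, and $X'_a\to Y'_b$ or $Y'_b\to X'_a$;
\item every bad box of $X'$ and every bad box of $Y'$ belongs to a pin.
\end{enumerate}
\end{proposition}

After these steps, the two samples agree in the pinned boxes, and both are close to Lebesgue measure elsewhere. A bounded amount of mass per box is left over, and we route it through the cores.

\appendix
\section{Proofs and Auxiliary Results}\label{app}
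\subsection{Flows and Deformations}
A \emph{flow} on a graph is an antisymmetric function $F$ on the directed edges, and $\dv F(z)=\sum_{z'}F(z,z')$. Part (a) of the next lemma is the dyadic decomposition used by \cite{akt} and \cite{dss}, written for flows.

\begin{lemma}\label{lem:flow}
\begin{enumerate}
\item[(a)] Let $f$ be a function with sum zero on a lattice cube of side $2^p$. Suppose that its sum over each dyadic subcube of side $2^j$ is at most $\alpha_j$ in absolute value. Then $f=\dv F$ for a flow with $|F|\le C\sum_{j<p}\alpha_j2^{-j(d-1)}$.
\item[(b)] Let disjoint sets $T_z$ of diameter at most $2$, called tiles, be indexed by the vertices of a graph of degree at most $2d$, and let adjacent tiles touch. Suppose that $\mu=\nu$ outside the tiles, that $\mu(T_z)-\nu(T_z)=\dv F(z)$, and that $2d\max|F|\le\min_z\mu(T_z)$. Then $W_\infty(\mu,\nu)\le4$.
\item[(c)] The core of a configuration with at most $h$ defects contains a fraction at least $1-dh/\ell$ of the cells. If two boxes sharing a face carry such configurations, then the union of their cores is connected.
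\end{enumerate}
\end{lemma}
\begin{proof}
In a lattice cube of side $s$, join each ordered pair of vertices by the path that adjusts the coordinates one after the other. A given vertex lies on at most $ds^{d+1}$ of these $s^{2d}$ paths.

(a) Let $g$ have sum zero on such a cube. Sending $g(z)/s^d$ from each $z$ to every vertex gives a flow with divergence $g$ and size at most $ds\max|g|$. Let $f_j$ be obtained by averaging $f$ over the dyadic cubes of side $2^j$. Apply the construction to $f_j-f_{j+1}$ on each cube of side $2^{j+1}$, use $|f_j-f_{j+1}|\le2\alpha_j2^{-jd}$, and sum over $j$.

(b) Let $T_z$ send mass $F(z,z')^+$ to $T_{z'}$ and keep the rest. Then $T_z$ holds mass $\nu(T_z)$, which we distribute according to $\nu$.

(c) A fraction at most $dh/\ell^{d-1}\le dh/\ell$ of the paths meets a defect. Averaging over the starting cell proves the first claim. Now consider the $\ell^{d-1}$ straight rows of cells that cross both boxes. At most $2h$ of them contain a defect, and at most $2dh\ell^{d-2}$ miss one of the two cores. Since $\ell\ge h^2$, some row does neither, and it connects the cores.
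\end{proof}

A \emph{block} is a rectangle obtained from a cube by repeated halving, cycling through the coordinate directions. Lemma \ref{lem:ry} holds for blocks by rescaling the coordinates. The next lemma is the iteration used by \cite{ry}.

\begin{lemma}\label{lem:jac}
Let $J\ge1/2$ have mean $1$ on a block $R$, and let $o_j$ be its largest oscillation on a sub-block of generation $j\ge0$. If $\sum_jo_j\le c$, then there is a deformation of $R$ with Jacobian $J$ and strain at most $C\sum_jo_j$.
\end{lemma}
\begin{proof}
Let $J_j$ be the average of $J$ over the blocks of generation $j$. By Lemma \ref{lem:ry}, there is a map $F_j$ which deforms each of these blocks and has Jacobian $J_{j+1}/J_j$ and strain at most $Co_j$. Then $F_0\circ\dots\circ F_j$ has Jacobian $J_{j+1}$ and strain at most $C\sum_io_i$. These maps converge uniformly. The image of each sub-block $R'$ is eventually constant and has volume $\int_{R'}J$, so the limit has Jacobian $J$.
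\end{proof}

In \eqref{eq:psi} we have $o_j\le3\delta$, and $o_j=0$ for $j\ge d\log_2\ell$. This gives the stated bound if $c_1$ is small.

\begin{lemma}\label{lem:move}
Let $P$ be a set of at most $h$ points on a torus of side at least $10hR$, and let $\kappa\le ch^{-3}$. Suppose that $v:P\to\mathbb{R}^d$ satisfies $|v(p)|\le\kappa R$ and $|v(p)-v(p')|\le\kappa|p-p'|$. Then there is a volume-preserving deformation of strain at most $C\kappa h^3$ which maps each $p\in P$ to $p+v(p)$ and is the identity outside the $R$-neighbourhood of $P$.
\end{lemma}
\begin{proof}
Start from the partition of $P$ into singletons, each represented by its point. While two classes are at distance less than $R$, merge the two closest ones. At each merger, record one of the two classes $P_i$, its representative $p_i$, the merging distance $\rho_i$, and $v_i=v(p_i)-v(p_i')$. Here $p_i'$ represents the other class, and it goes on to represent the union. Record each final class as well, with $\rho_i=R$ and $v_i=v(p_i)$. There are at most $h$ records. As the merging distances are non-decreasing,
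\[
v=\sum_iv_i\mathbf 1_{P_i},\qquad \operatorname{dist}(P_i,P\setminus P_i)\ge\rho_i,\qquad \operatorname{diam}P_i\le h\rho_i,\qquad |v_i|\le\kappa h\rho_i .
\]
Choose a smooth function $\chi_i$ which equals $1$ within distance $\rho_i/4$ of $P_i$, vanishes beyond distance $\rho_i/2$, and has derivatives of order $j\le2$ bounded by $C\rho_i^{-j}$. Writing $y=u-p_i$, define a vector field by
\[
V_{i,\alpha}(u)=\frac1{d-1}\sum_{\beta=1}^d\partial_\beta\big[\chi_i(u)\,(v_{i,\alpha}y_\beta-v_{i,\beta}y_\alpha)\big],\qquad \alpha=1,\dots,d.
\]
It is divergence-free by antisymmetry, equals $v_i$ within distance $\rho_i/4$ of $P_i$, and has Lipschitz constant at most $C\kappa h^2$.

Let $V(t,u)=\sum_iV_i(u-tv(p_i))$ for $0\le t\le1$. If $p\in P_i$, then $|v(p)-v(p_i)|<\rho_i/4$. If $p\in P$ is at distance $D\ge\rho_i$ from $P_i$, then $|v(p)-v(p_i)|\le\kappa(D+h\rho_i)\le D/4$. Hence $V(t,p+tv(p))=v(p)$ for all $p\in P$. The time-one map of $V$ has the required properties, the strain bound following from Gronwall's inequality.
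\end{proof}

\subsection{Stratifying the Samples}
\begin{proof}[Proof of Proposition \ref{prop:strat}]
We halve the fundamental cube repeatedly until we reach the boxes. A block with $k$ points passes $k_1=\lfloor k/2\rfloor$ of them to its left half and the others to its right half. A block of generation $j$ then receives $\lfloor n2^{-j}\rfloor$ or $\lceil n2^{-j}\rceil$ points. This defines numbers $n_a$ with the stated properties.

Consider one block carrying a uniform sample of size $k\ge M$, and rescale it to $[-1,1]\times R'$. Let $\beta$ be the multiple of $\operatorname{dist}(\cdot,\partial R')$ which has mean $1$ on $R'$. For $|t|\le c$, the deformation
\[
S_t(u_1,u')=\big(u_1+t\beta(u')(1-|u_1|),\,u'\big)
\]
has Jacobian $1\pm t\beta$ on the two halves. By Lemma \ref{lem:jac}, there is a map $D_t$ of strain at most $C|t|$ which deforms each half and has Jacobian $(1\pm t\beta)/(1\pm t)$. These conditions define compact sets of maps with closed graph in $t$, so $D_t$ can be chosen measurably. Then $\Gamma_t=S_t\circ D_t^{-1}$ has strain at most $C|t|$ and constant Jacobian on each half. It maps the left half onto $R_t=\{u_1<t\beta(u')\}$, and it maps $(0,u')$ to $(t\beta(u'),u')$.

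The sets $R_t$ increase with $t$ and have relative volume $(1+t)/2$. Extend them to a family with these two properties for $|t|\le1$. Let $t$ be the parameter at which the $k_1$-th sample point enters $R_t$, and condition on a value $|t|<c$. The image of the sample under $\Gamma_t^{-1}$ then consists of three independent parts:
\begin{itemize}
\item $k_1-1$ uniform points in the left half;
\item one point $(0,u')$, where $u'$ has density proportional to $\beta$;
\item $k-k_1$ uniform points in the right half.
\end{itemize}
Let $1+\tau$ be an independent maximum of $k_1$ uniform variables on $[0,1]$. If $|\tau|<c$, apply $\Gamma_\tau$ to the first two parts. The result has the law of a uniform sample of size $k_1$ in the left half, given that its last point enters at the parameter $\tau$. If $|t|\ge c$ or $|\tau|\ge c$, we instead draw new points with the required conditional law. In this way we obtain independent uniform samples in the two halves.

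By Hoeffding's inequality and $\PP(|\tau|>s)\le e^{-k_1s}$, we have $|t|\le C\sqrt{h/k}$ and $|\tau|\le Ch/k$ with probability at least $1-n^{-2}$. In that case, if the block has diameter $s$, the old sample is within $W_\infty$-distance $Csh/k$ of the image of the new one under $\Gamma_t$.

We do this in all blocks, generation by generation, and compose the maps $\Gamma_t$. There are fewer than $n$ blocks, and $k\ge cms^d$. Summing geometric series, with high probability the total strain is at most $C\sqrt{h/M}=o(1)$ and the total error is at most $Ch/(m\ell^{d-1})\le1$.
\end{proof}

\subsection{The Probability of Finding a Partner}
\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $I(N,\mu)=N\log(N/\mu)-N+\mu\ge0$. For bad $x$, we define
\[
w(x)=\prod_{z\text{ defect}}\exp\big(I(N_z,\tilde N_z)+C_2L^2\big),
\]
where $C_2=C_2(d)$ is chosen below, independently of $C_1$.

Let $x$ have $D$ defects, $1\le D\le h$, and suppose first that $|\xi|=|x|=:k$. Let $\mathcal R$ be the partition of $Q$ into the defects and the maximal dyadic cubes without defects. The parent of each member contains a defect, so $|\mathcal R|\le CDL$. The points of $\Psi_x^{-1}(\xi)$ are i.i.d., and each falls into the cell $z$ with probability $\tilde N_z/T$. Let $N_R$ and $\tilde N_R$ denote the sums over the cells of $R$.

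The method of types \citep[Section 11.1]{ct} states that a multinomial vector with $k$ trials and probabilities $(p_R)_{R\in\mathcal R}$ equals $(N_R)$ with probability at least $(k+1)^{-|\mathcal R|}\exp(-\sum_RN_R\log(N_R/(kp_R)))$. Here $p_R=\tilde N_R/T$, and $\tilde N_R=N_R$ unless $R$ is a defect. Using $k\log(T/k)\le T-k$, we obtain
\[
\sum_RN_R\log\frac{N_R}{kp_R}=k\log\frac Tk+\sum_{z\text{ defect}}N_z\log\frac{N_z}{\tilde N_z}\le\sum_{z\text{ defect}}I(N_z,\tilde N_z).
\]

Condition on $\Psi_x^{-1}(\xi)$ having exactly $N_R$ points in each $R\in\mathcal R$. The cubes are then independent. In a cube without defects, the cell counts $N_z^*$ are multinomial with means $N_z\in[m/2,2m]$. By Bernstein's inequality and $\log\ell\le CL$, with probability at least $1/2$ the sum of $N_z-N_z^*$ over every dyadic subcube of side $2^j$ is at most $C\sqrt{m2^{jd}L}$ in absolute value, for all $j$. Lemma \ref{lem:flow}(a) then represents $N-N^*$ as the divergence of a flow of size
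\[
C\sqrt{mL}\sum_{j\le\log_2\ell}2^{j(1-d/2)}\le CL\sqrt{mL}\le\frac m{4d}.
\]
If this happens in all these cubes, Lemma \ref{lem:flow}(b) gives $W_\infty(\Psi_x^{-1}(\xi),\bar x)\le4$. Therefore
\begin{equation}\label{eq:partner}
\PP\big(W_\infty(\Psi_x^{-1}(\xi),\bar x)\le4\big)\ge(2M+4)^{-CDL}\prod_{z\text{ defect}}e^{-I(N_z,\tilde N_z)}\ge\frac4{w(x)}
\end{equation}
for a suitable $C_2$.

Suppose next that $|\xi|=|x|+1$. We apply \eqref{eq:partner} to the first $|x|$ points. By Lemma \ref{lem:flow}(c), the last point falls into the image of the core with probability at least $1/4$, and then \eqref{eq:fit} holds.

If $|\xi|=|x|-1$, we add an independent uniform point to $\xi$. On the event in \eqref{eq:partner}, the preimage of the enlarged sample can be matched to $x$ at distance at most $5$, by a matching that depends only on the unordered sample. At least a quarter of the points of $x$ lie in the core. By exchangeability, the added point is matched to one of them with conditional probability at least $1/4$. Removing this pair gives \eqref{eq:fit}. So $\PP(x\to\xi)\ge1/w(x)$ in all cases.

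It remains to bound $\EE\,w(\xi)$. The cell counts of $\xi$ are independent Poisson variables with mean $m$, conditioned on an event of probability at least $c/\sqrt M$. Such a Poisson variable equals $N$ with probability at most $e^{-I(N,m)}$. For a defective count $N$, the numbers $N-\tilde N$ and $\log(\tilde N/m)$ have the same sign, so
\[
I(N,m)-I(N,\tilde N)=N\log(\tilde N/m)-\tilde N+m\ge I(\tilde N,m)\ge\delta^2m/3\ge C_1L^2/3 .
\]
Only counts $N\le M+1$ can occur. Hence, if $C_1$ is large,
\[
\EE\,w(\xi)\le C\sqrt M\Big[\big(1+(M+2)e^{(C_2-C_1/3)L^2}\big)^{\ell^d}-1\Big]\le q .
\]
Finally, the probability of more than $h$ defects is at most $C\sqrt M\,(2\ell^de^{-\delta^2m/3})^h\le n^{-2}$.
\end{proof}

\subsection{Moving the Bad Boxes onto Partners}
\begin{proof}[Proof of Proposition \ref{prop:pin}]
In this proof the unit of length is the side of a box, so that the torus has side $K$. Let $A=Mh^9$ and
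\[
s_k=A^{3k+1}\quad(k\ge0),\qquad u_0=1,\qquad u_k=A^{3k-1}\quad(k\ge1),\qquad k^-=\max(k-2,0).
\]
Then $s_k/u_{k^-}\le A^8$ and $u_k\le s_k/A$. Since $\log A\le CL$, any fixed power of $A$ is $o(1/q)$. Let $k_*$ be the largest $k$ with $10hs_k\le K$, so that $2\le k_*<h$. We use the levels $0,2,4,\dots$ for $X'$ and the levels $0,1,3,5,\dots$ for $Y'$, in both cases up to $k_*$.

\emph{Step 1: Clusters.} The following definitions apply to each sample separately. We write $w_a$ for the value of $w$ at the configuration of the site $a$. A set is \emph{$s$-connected} if any two of its points are joined within it by steps of length at most $s$.

A \emph{cluster of level $0$}, or \emph{group}, is a non-empty $s_0$-connected set $S$ of bad sites. Its \emph{load} is $\omega(S)=\prod_{a\in S}2hw_a$. A cluster is \emph{heavy} if its load exceeds $1$, and \emph{light} otherwise, so all groups are heavy. A \emph{cluster of level $k\ge1$} consists of $i\ge1$ disjoint heavy clusters $S_1,\dots,S_i$ of level $k^-$, its children, whose union $S$ is $s_k$-connected. Its load is
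\begin{equation}\label{eq:load}
\omega(S)=(u_{k^-}/u_k)^d\,3^{i-1}\,\omega(S_1)\cdots\omega(S_i).
\end{equation}
In particular, every cluster of level $k$ has load at least $(u_{k^-}/u_k)^d$.

The \emph{canonical} clusters of a set $P$ of bad sites are defined recursively. At level $0$ they are the $s_0$-connected components of $P$. At level $k\ge1$ they are the $s_k$-connected components of the union of the heavy canonical clusters of level $k^-$. Distinct canonical clusters of level $k$ are more than $s_k$ apart. An \emph{obstacle} is a light canonical cluster of the set of all bad sites. It follows that
\begin{equation}\label{eq:sep}
\text{two obstacles of the same sample, of levels $j\le k$, are more than $s_j$ apart.}
\end{equation}

\emph{Step 2: Counting clusters.} A \emph{shape} is defined like a cluster, with at most $2h$ sites and one marked site, but without the requirements of badness and heaviness. By \eqref{eq:load}, its load has the form $c(S)\prod_{a\in S}w_a$ with a deterministic coefficient $c(S)$. Let
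\[
Z_k=u_k^d\sum_Sc(S)\,(2eq)^{|S|},
\]
where the sum runs over the shapes of level $k$ with a given marked site. Such a shape lies within distance $2hs_k$ of its marked site, and there are at most $(5hs_k)^d$ sites in this range. Therefore
\[
Z_0\le\sum_{i\ge1}(4ehq)^i(5hA)^{d(i-1)}\le Chq,\qquad Z_k\le\sum_{i\ge1}\Lambda^{i-1}Z_{k^-}^i\quad(k\ge1),
\]
with $\Lambda=3(5hA^8)^d$. By induction $1/Z_k\ge1/Z_0-k\Lambda$, and thus $Z_k\le Chq$ for all $k\le k_*$.

Let $E$ be the event that, in both samples, no cluster has more than $h$ sites and no cluster of level $k_*-1$ or $k_*$ is heavy. If some cluster has more than $h$ sites, take one of the lowest possible level. Collecting its children (its sites, at level $0$) one at a time in a connected way, we find a cluster with more than $h$ and at most $2h$ sites. By Proposition \ref{prop:local}, independence and Markov's inequality,
\[
\PP(E^c)\le2K^de^{-h}\sum_{k\le k_*}Z_k+\sum_{k=k_*-1}^{k_*}(K/u_k)^dZ_k\le Ch^2q+C(10hA^8)^dhq=o(1).
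\]
On $E$, the obstacles partition the bad sites.

\emph{Step 3: Placements.} Condition on $X'$, and let $S$ be an obstacle of $X'$ of level $k$ with $|S|\le h$. A \emph{$u_j$-cell} is a set $u_jy+\{0,\dots,u_j-1\}^d$ with $y\in\mathbb{Z}^d$. We define placements $(v_a)$ recursively:
\begin{itemize}
\item A \emph{placement} of a group in the $u_0$-cell $\{v\}$ assigns the vector $v$ to each of its sites.
\item A \emph{placement} of a cluster of level $j\ge1$ in a $u_j$-cell consists of placements of all its children in one common $u_{j^-}$-cell contained in it.
\end{itemize}
If $a$ and $a'$ lie in different children of a canonical cluster of level $j$, then $|a-a'|>s_{j^-}$ and $|v_a-v_{a'}|<u_{j^-}$. Hence every placement of $S$ satisfies
\begin{equation}\label{eq:lip}
|v_a-v_{a'}|\le|a-a'|/A .
\end{equation}

We consider placements in the $A^d$ different $u_k$-cells that make up $\{0,\dots,A^{3k}-1\}^d$. A family of \emph{target} sites $(z_a)_{a\in S}$ is \emph{admissible} if, for each of these placements, the sites $b_a=z_a+v_a$ are distinct. We put $B=\{b_a:a\in S\}$. A placement \emph{fits} if $X'_a\to Y'_{b_a}$ for all $a\in S$. It is \emph{clean} if no cluster of $Y'$ of any level $j<k$, with at most $h$ sites and disjoint from $B$, comes within distance $s_j$ of $B$. We claim that, for admissible targets,
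\begin{equation}\label{eq:trial}
\text{a given $u_k$-cell contains a clean fitting placement with probability at least }1/4 .
\end{equation}

To prove this, give each site $b$ a random label $\zeta_b\in S\cup\{\ast\}$ as follows. Propose each $a\in S$ with probability $1/(2h)$, and accept the proposal only if $X'_a\to Y'_b$. By Proposition \ref{prop:local}, after a further thinning we have $\PP(\zeta_b=a)=p_a:=1/(2hw_a)$ exactly. All remaining cases receive the label $\ast$, so $\PP(\zeta_b=\ast)\ge1/2$. The pairs $(Y'_b,\zeta_b)$ are independent. Call a placement \emph{realised} if $\zeta_{b_a}=a$ for all $a\in S$. A realised placement fits.

Following \cite{mcd}, we replace the indicators $(\mathbf 1\{\zeta_b=a\})_{a\in S}$ by independent Bernoulli variables with the same means, one site $b$ at a time. Each placement uses $b$ at most once. So, given the other sites, either some placement is already realised, or one is realised exactly if an indicator from a certain set $S'\subset S$ equals $1$. Since $\sum_{S'}p_a\ge1-\prod_{S'}(1-p_a)$, the replacement cannot increase the probability that the cell contains a realised placement.

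In the independent model, each cluster $S'$ of level $j$ in the hierarchy of $S$ has a realised placement in a given $u_j$-cell with probability at least $1/(1+\omega(S'))$. For a group this probability is $1/\omega(S')$. For the induction step, note that the children are independent, that the $N=(u_j/u_{j^-})^d$ subcells are independent, and that
\[
\prod_{l=1}^i(1+\omega_l)\le1+3^{i-1}\prod_{l=1}^i\omega_l\quad\text{if all }\omega_l\ge1,\qquad 1-\Big(1-\frac1{1+\omega}\Big)^N\ge\frac1{1+\omega/N}.
\]
As $S$ is light, the given $u_k$-cell contains a realised placement with probability at least $1/2$ in the independent model, and hence also with the original labels.

Order the placements in this cell, and let $F$ be the event that a particular one, with image $B$, is the first to be realised. Let $U$ be a set of sites disjoint from $B$. Let $F^U$ be the event that $F$ holds after the labels on $U$ are reset to $\ast$. Then $F\subset F^U$, the event $F^U$ is independent of the variables on $U$, and $\PP(F)\ge2^{-|U|}\PP(F^U)$. Consequently
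\[
\EE\Big[\prod_{b\in U}w(Y'_b)\ \Big|\ F\Big]\le(2q)^{|U|}.
\]
By Markov's inequality and Step 2, the conditional probability that this placement is not clean is at most
\[
\sum_{j<k}h\,(7hs_j)^d\,Z_j/u_{j^-}^d\le Ch^3(7hA^8)^dq\le1/2 .
\]
This proves \eqref{eq:trial}.

The event in \eqref{eq:trial} for a cell $\Delta$ depends only on the sites of $Y'$ within distance $(h+1)s_{k-1}\le u_k$ of $\bigcup_a(z_a+\Delta)$. This region meets the corresponding region of at most $Ch^2$ other cells. Thus we can choose at least $cA^d/h^2\ge h^3$ cells whose events are independent. There are at most $n^{h+1}$ choices of an obstacle and its targets, and $n^{h+1}(3/4)^{h^3}\to0$. The same argument applies with $X'$ and $Y'$ exchanged. So with high probability $E$ holds, and every obstacle has a clean fitting placement for all admissible targets. From now on we work on this event.

\emph{Step 4: Construction of $\Phi$.} We start with $\Phi=\mathrm{id}$ and no pins, and perform the stages $k=k_*,k_*-1,\dots,1$. Each stage composes $\Phi$, on the left or on the right, with a volume-preserving deformation of strain at most $Ch^3/A$. So $\Phi$ and $\Phi^{-1}$ always have strain at most $\eta:=Ch^4/A$. We maintain the following properties before stage $k$.
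\begin{enumerate}
\item[(i)] The pins form a partial bijection, and all obstacles of level greater than $k$ are entirely pinned.
\item[(ii)] Each obstacle of level $j\le k$ is either entirely pinned, or more than $s_j$ away from all pinned sites of its own sample.
\item[(iii)] The pins are divided into families, each indexed by a group of one of the samples. On each family $b-a$ is constant, and $\Phi(a)=b$ for one pin of the family, its \emph{anchor}.
\end{enumerate}
Property (iii) implies that every pin satisfies
\begin{equation}\label{eq:near}
|\Phi(a)-b|\le\eta hs_0\le s_0/10 .
\end{equation}

We describe an even stage $k$. An odd stage is the same, with $X'$ and $Y'$ exchanged and with $\Phi^{-1}$ in place of $\Phi$.

Let $S$ be an obstacle of $X'$ of level $k$ which is not yet pinned. In each of its groups choose a site $g$, let $z_g$ be a site nearest to $\Phi(g)$, and put $z_a=z_g+(a-g)$ on the group. Then $|z_a-\Phi(a)|\le s_0/10+1$. Different groups are more than $s_0$ apart, so by \eqref{eq:lip} these targets are admissible. Choose a clean fitting placement, and add the pins $(a,b_a)$, $a\in S$, with the anchors $(g,b_g)$.

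Let $V_g=b_g-\Phi(g)$, which differs from $v_g$ by at most $1/2$. By \eqref{eq:lip} and $|g-g'|>A$,
\[
|V_g|\le2s_k/A,\qquad |V_g-V_{g'}|\le2|g-g'|/A .
\]
Lemma \ref{lem:move}, with $R=s_k/10$ and $\kappa=20/A$, gives a deformation which moves each $\Phi(g)$ to $b_g$. By \eqref{eq:sep}, the deformations belonging to different obstacles have disjoint supports. By (ii), they fix $\Phi(a)$ for every site $a$ that was pinned before. We compose $\Phi$ with all of them, and (iii) is preserved.

The set $B$ lies within distance $s_k/10$ of the former image of $S$. By (ii), \eqref{eq:sep} and \eqref{eq:near}, it is disjoint from the earlier pinned sites of $Y'$, and from the sets $B$ of the other obstacles. This gives (i), because all obstacles of level $k$ belong to $X'$. For the obstacles of $X'$, property (ii) follows from \eqref{eq:sep}.

For the obstacles of $Y'$, let $P$ be the set of its bad sites. The canonical clusters of $P\setminus B$ have at most $h$ sites, because $E$ holds. By cleanliness, those of level $j<k$ are more than $s_j$ away from $B$. By induction on $j<k$, the canonical clusters of $P$ of level $j$ are therefore those of $P\cap B$ together with those of $P\setminus B$. Hence an obstacle of $Y'$ of level $j<k$ is contained in $B$ or is more than $s_j$ away from it. This gives (ii).

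After stage $1$, all bad sites are pinned. Any two families of pins are more than $s_0$ apart in at least one of the samples, by the separation of groups, (ii) and \eqref{eq:sep}. By \eqref{eq:near}, the points $\Phi(a)$ of different families are therefore more than $s_0/2$ apart. For each family we apply Lemma \ref{lem:move} to the vectors $b-\Phi(a)$, with $R=s_0/4$ and $\kappa=4\eta h$. After composing with these deformations, all pins satisfy $\Phi(a)=b$, and $\st(\Phi)\le Ch^8/A\le1/M$.
\end{proof}

\subsection{Proofs of the Main Results}
\begin{proof}[Proof of Theorem \ref{thm:match}]
The unit of length is again the side of a cell. Apply Proposition \ref{prop:strat} independently to $X$ and $Y$. With high probability, its conclusion and that of Proposition \ref{prop:pin} hold, and no box has more than $h$ defects.

Each pin has a \emph{leader} $x$, which is a bad configuration that fits the other configuration of the pin. If both qualify, we choose one. Let $\Psi^X$ be the deformation of the torus which equals $\Psi_{X'_a}$ on $Q_a$ if $a$ is unpinned or carries a leader, and is the identity on all other boxes. Define $\Psi^Y$ in the same way. Both have strain at most $\varepsilon/10$. We will show that
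\begin{equation}\label{eq:final}
W_\infty\big(\Phi\Psi^X(X'),\Psi^Y(Y')\big)\le C .
\end{equation}

Let $\rho$ be the measure which is uniform on each $Q_a$ with mass $n_a$. Unpinned boxes are good, so on them $\Psi^X(X')$ and $\Psi^Y(Y')$ are within $W_\infty$-distance $2$ of $\rho$. On the two boxes of a pin with leader $x$, they are by \eqref{eq:fit} within distance $12$ of the measures $\Psi_x(\bar x)$ and $\Psi_x(\bar x+\iota\lambda_z)$, in one order or the other. Here $\iota\in\{-1,0,1\}$, and $z$ lies in the core of $x$. Let $\mu_X$ and $\mu_Y$ be the measures on the torus assembled from these approximations.

On a pinned box $Q_a$ with pin $(a,b)$, the map $\Phi$ differs from the translation by $b-a$ by at most $\ell/M$. We modify $\Phi$ to a map $\tilde\Phi$ which equals this translation on $Q_a$, and also at every point $u$ of an unpinned box with $\Phi(u)\in Q_b$. Elsewhere we set $\tilde\Phi=\Phi$. Then $|\tilde\Phi-\Phi|\le C\ell/M$. Moreover, $\tilde\Phi$ maps the unpinned boxes of $X'$ into the unpinned boxes of $Y'$. Indeed, if $a'$ touches $a$ and $b'=a'+b-a$ is pinned, then $\Phi^{-1}(b')$ is a site within distance $C\ell/M$ of $a'$, so $a'$ is pinned too.

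Put $\gamma=\tilde\Phi(\mu_X)-\mu_Y$. As \emph{tiles} we take the cells of the unpinned boxes of $Y'$ and, in a pinned box with leader $x$, the images under $\Psi_x$ of the cells in the core of $x$. Tiles are adjacent if the underlying cells are. Adjacent tiles touch, because each $\Psi_x$ fixes the boundary of its box. Every tile has $\mu_Y$-mass at least $m/2$, and $\gamma$ is concentrated on the tiles. We claim that
\begin{equation}\label{eq:cut}
|\gamma|(Q_b)\le C\quad\text{for every site }b,\qquad |\gamma(U)|\le C|\partial U|\quad\text{for every union $U$ of boxes},
\end{equation}
where $|\partial U|$ is the number of box faces in the boundary of $U$.

In a pinned box, $|\gamma|(Q_b)\le1$. In an unpinned box, outside a boundary layer of width $C\ell/M$, the measures $\tilde\Phi(\mu_X)$ and $\mu_Y$ have densities with values in $\{M\ell^{-d},(M+1)\ell^{-d}\}$, since $\Phi$ preserves volume. The layer carries mass at most $C$. This proves the first bound.

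For the second, note that $\gamma(U)=\rho(\tilde\Phi^{-1}U)-\rho(U)$. Replacing $\tilde\Phi$ by $\Phi$ changes this by at most $C|\partial U|$, because only a layer of width $C\ell/M$ around $\partial U$ is affected. As $\Phi$ preserves volume, we may then replace $\rho$ by $\rho_0=\rho-m\cdot\mathrm{Leb}$, which has total variation at most $1$ on each box. By Proposition \ref{prop:strat} and Lemma \ref{lem:flow}(a) with $\alpha_j=1$, the box masses of $\rho_0$ are the divergence of a flow bounded by $C$. So $|\rho_0(U')|\le C|\partial U'|$ for every union $U'$ of boxes. At most $C|\partial U|$ boxes meet the boundary of $\Phi^{-1}U$. Hence $\Phi^{-1}U$ agrees, outside these boxes, with a union $U'$ that satisfies $|\partial U'|\le C|\partial U|$. This proves \eqref{eq:cut}.

By \eqref{eq:cut} and the max-flow min-cut theorem, the numbers $\gamma(Q_b)$ are the divergence of a flow on the sites which is bounded by $C$. Choose one tile in each box as its hub. Route the $\gamma$-mass of every tile to the hub along a simple path of tiles in its box. Route the flow between adjacent boxes along a simple path of tiles in these two boxes which joins their hubs; it exists by Lemma \ref{lem:flow}(c). The resulting flow on the tiles has divergence $\gamma$ and size at most $C\le m/(4d)$. Lemma \ref{lem:flow}(b), applied to its negative, gives $W_\infty(\mu_Y,\tilde\Phi(\mu_X))\le4$. This implies \eqref{eq:final}.

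Finally, let $\Theta=\Theta_Y\circ(\Psi^Y)^{-1}\circ\Phi\circ\Psi^X\circ\Theta_X^{-1}$. Its strain is at most $\varepsilon$. By \eqref{eq:final} and Proposition \ref{prop:strat}, $W_\infty(\Theta(X),Y)\le C$. On the unit torus a cell has side $(m/n)^{1/d}$, and $m\le CL^4/\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Since $\|\cdot\|$ is equivalent to the maximum norm, we can apply Theorem \ref{thm:match} with a strain so small that $\Theta-\mathrm{id}$ is $(\varepsilon/2)$-Lipschitz for $\|\cdot\|$. Let $\pi$ be a bottleneck matching of $\Theta(X)$ to $Y$. If $C_*$ is large, then $\|\Theta(X_i)-Y_{\pi(i)}\|\le\varepsilon r/4$ for all $i$ and all $r$ with $nr^d\ge C_*(\log\log n)^4$. Hence
\[
\big|\,\|Y_{\pi(i)}-Y_{\pi(j)}\|-\|X_i-X_j\|\,\big|\le\frac\varepsilon2\|X_i-X_j\|+\frac\varepsilon2\,r ,
\]
which gives both implications.
\end{proof}

\end{document}
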